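\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vol}{\widehat{\mathrm{vol}}}
\newcommand{\hh}{\widehat{h}^0}
\newcommand{\ord}{\operatorname{ord}}

\title{Differentiability of Adelic Volumes via Gauss's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas showed that the geometric and arithmetic volumes of adelic divisors on quasi-projective varieties are differentiable at big divisors, with derivative given by a positive intersection product. We give a simpler proof. It rests on one inequality: the volume gained by adding a nef divisor increases with the divisor to which it is added. We obtain this inequality by counting polynomials whose coefficients are small sections and applying Gauss's lemma. The argument does not call on Siu's inequality, on log-concavity of volumes, or on any preliminary theory of positive intersection products.
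\end{abstract}

\section*{Keywords}
\textbf{2020 Mathematics Subject Classification: 14G40, 14C20}

\section*{Notations}
\begin{itemize}
\item The base $k$ is a field (the \emph{geometric case}) or $\Z$ (the \emph{arithmetic case}). We write $\ov D$ and $\vol$ in both cases. Over a field, everything that concerns Green functions is to be ignored.
\item $U$ is a normal essentially quasi-projective variety over $k$, and $d$ is the Krull dimension of its quasi-projective models. We assume $d\ge1$, the volume being constant when $d=0$.
\item Divisors have rational coefficients unless they are called \emph{integral}. The parameters $t$ and $\epsilon$ are rational. As in \cite{Bis}, derivatives are limits over rational $t$.
\item For $\ov L=(L,g_L)$ and $c\in\R$ we put $\ov L(c):=(L,g_L+c)$.
\end{itemize}

\section{Introduction}
The volume of a line bundle on a projective variety measures the growth of the spaces of sections of its powers. Its differentiability on the big cone is due to Boucksom, Favre and Jonsson \cite{BFJ} and to Lazarsfeld and Musta\c{t}\u{a} \cite{LM}. For a Hermitian line bundle on a projective arithmetic variety one counts small sections instead, and the corresponding theorem is due to Chen \cite{Che}. Ikoma \cite{Iko} extended it to arithmetic $\R$-divisors.

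Yuan and Zhang \cite{YZ} defined adelic divisors on quasi-projective varieties as limits of divisors on projective models, and attached volumes to them. For $\ov D$ big and $\ov E$ nef, Biswas \cite{Bis} introduced the \emph{positive intersection product}
\[
\langle\ov D^{d-1}\rangle\cdot\ov E=\sup_{\ov A\le\ov D}\ \ov A^{d-1}\cdot\ov E ,
\]
where $\ov A$ runs over free model divisors on birational modifications (see Definition \ref{def:positive}). He extended it to integrable $\ov E$ by linearity. Our purpose is to reprove his main theorem, which is Theorem A of \cite{Bis}, with the indexing of \cite[Theorem 3.13]{Bis}.

\begin{theorem*}[A]
Let $\ov D$ be a big adelic divisor and $\ov E$ an integrable adelic divisor on $U$. Then
\[
\lim_{t\to0}\frac{\vol(\ov D+t\ov E)-\vol(\ov D)}{t}=d\cdot\langle\ov D^{d-1}\rangle\cdot\ov E .
\]
\end{theorem*}

The proofs in \cite{BFJ,Che,Iko,Bis} have two ingredients in common. One is Siu's inequality, whose arithmetic version is the main theorem of Yuan's paper \cite{Yua}. The other is that the approximations $\ov A\le\ov D$ form a directed family. We replace both by a single property of the \emph{increment}
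\[
\Delta_{\ov E}(\ov D):=\vol(\ov D+\ov E)-\vol(\ov D).
\]

\begin{theorem*}[B]
Let $\ov D,\ov E,\ov F$ be adelic divisors, with $\ov E$ nef and with $\ov F$ effective, big or nef. Then
\[
\Delta_{\ov E}(\ov D)\le\Delta_{\ov E}(\ov D+\ov F).
\]
\end{theorem*}

The reason is easiest to see on a normal projective variety over a field. Let $F$ be effective and let $E$ be generated by sections $s_0,\dots,s_r$. View an $n$-tuple of sections as a polynomial of degree less than $n$ in a variable $T$. By Gauss's lemma, multiplication by $\sum_i s_iT^i$ gives an injection
\[
\bigl(H^0(D+F)/H^0(D)\bigr)^{n}\hookrightarrow\bigl(H^0(D+F+E)/H^0(D+E)\bigr)^{n+r}.
\]
Now compare dimensions and let $n\to\infty$. At an Archimedean place Gauss's lemma holds up to a bounded factor, and volumes do not see bounded factors. So the same count works over $\Z$.

Section 2 fixes the terminology and lists the results that we quote. Section 3 proves Theorem B, and Section 4 deduces Theorem A from it. Section 5 compares the argument with the earlier ones.

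\section{Background on Adelic Divisors}
We follow \cite{YZ}. In \cite{Bis} the base may also be a ring of integers with all its complex embeddings, or a smooth projective curve over a field. These cases are contained in ours. Indeed, a projective model over such a base is a projective model over $\Z$, respectively over the constant field, and the models so obtained are cofinal.

A \emph{model divisor} is a $\Q$-Cartier divisor on a projective model, together with a conjugation-invariant Green function of continuous type when $k=\Z$. An \emph{adelic divisor} is a limit of model divisors in the boundary topology of some quasi-projective model. It is \emph{effective}, respectively \emph{strongly nef}, if these model divisors can be chosen effective, respectively nef. An adelic divisor $\ov E$ is \emph{nef} if there is a strongly nef $\ov M$ such that $\ov E+\frac1a\ov M$ is strongly nef for all integers $a\ge1$. It is \emph{integrable} if it is a difference of two nef ones.

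A rational function $f$ is a \emph{small section} of an integral adelic divisor $\ov L$ if $f=0$ or $\ov L+\widehat{\mathrm{div}}(f)\ge0$. We write $\hh(\ov L)$ for the dimension of the space of small sections if $k$ is a field, and for the logarithm of their number if $k=\Z$. When $\ov L=(L,g_L)$ lives on a normal projective model $X$, its small sections are the $f\in H^0(X,L)\subset k(X)$ whose norm $\|f\|=|f|e^{-g_L}$ is at most $1$ on $X(\CC)$.

When $k=\Z$, we call a model divisor $\ov H$ \emph{ample} if $H$ is ample, its metric is semipositive, and $(\ov H|_Y)^{\dim Y}>0$ for every horizontal integral closed subscheme $Y$. In both cases every projective model carries an ample divisor, and the sum of a nef and an ample divisor on it is ample.

We use three facts about volumes. The numbering of \cite{YZ} is the one used in \cite{Bis}.
\begin{itemize}
\item[(V1)] \emph{Existence and continuity} \cite[Theorems 5.2.1 and 5.2.9]{YZ}. For integral $\ov D$ the limit
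\[
\vol(\ov D)=\lim_{m\to\infty}\frac{d!}{m^d}\,\hh(m\ov D)
\]
exists. It is extended to rational coefficients by homogeneity. If model divisors converge to $\ov D$, then their volumes, computed on the projective models, converge to $\vol(\ov D)$. For all $\ov D$ and $\ov M$ we have $\vol(\ov D+t\ov M)\to\vol(\ov D)$ as $t\to0$.

\item[(V2)] \emph{Hilbert--Samuel formula} \cite[Proposition 4.1.1 and Theorem 5.2.2(1)]{YZ}. The intersection product of $d$ integrable divisors is symmetric and multilinear, and it is non-negative on nef divisors. If $\ov A$ is nef, then $\vol(\ov A)=\ov A^d$.

\item[(V3)] \emph{Fujita approximation} \cite[Theorem 5.2.8]{YZ}. If $\ov D$ is \emph{big}, that is $\vol(\ov D)>0$, then $\vol(\ov D)$ is the supremum of $\ov A^d$ over ample model divisors $\ov A\le\ov D$ on birational modifications.\footnote{The convention for ampleness does not matter here. Given a nef model divisor $\ov A$ with $\ov A^d>0$, choose an ample $\ov H$ on its model so small that $\ov A-\ov H$ is big. Move $\ov H$ in its $\Q$-linear equivalence class so that $\ov H\le\ov A$. Then $(1-\epsilon)\ov A+\epsilon\ov H\le\ov A$ is ample for $0<\epsilon<1$.}
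\end{itemize}
By its definition the volume is increasing, homogeneous of degree $d$, and invariant under $\Q$-linear equivalence. Birational pull-backs preserve effectivity, nefness, intersection numbers and volumes. We therefore leave them out of the notation and take all models to be normal.

When $k=\Z$ we also use two basic properties of an integral ample divisor $\ov H$ on a normal projective model $X$. They go back to Zhang \cite[Corollary 4.8 and Theorem 3.5]{Zha}. For continuous metrics and singular generic fibres, see Moriwaki \cite[Theorem 0.2]{Mor} and the arithmetic application given in the same paper.
\begin{itemize}
\item[(Z1)] For all large $n$, the lattice $H^0(X,nH)$ has a $\Z$-basis consisting of small sections.
\item[(Z2)] For every $\delta>0$ there is an $n\ge1$ such that each $x\in X(\CC)$ admits a non-zero $u\in H^0(X,nH)\otimes\CC$ with $\|u\|_{\sup}\le e^{\delta n}\|u(x)\|$.
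\end{itemize}
Taking powers of $u$ shows that (Z2) then holds for every multiple of $n$.

\section{Increments of the volume}
In this section we prove Theorem B. We first treat directions pulled back from a projective space, where a direct count is possible, and then pass to limits. Let $X$ be a normal projective model.

\begin{definition}
An integral divisor $\ov S=(S,g_S)$ on $X$ is \emph{standard} if there are non-zero sections $s_0,\dots,s_r\in H^0(X,S)\subset k(X)$ which generate $\mathcal O(S)$ and, when $k=\Z$, satisfy $g_S=\log\max_i|s_i|$.
\end{definition}

If $\ov S$ is standard and $m\ge1$, then $m\ov S$ is standard with the sections $s_0^m,\dots,s_r^m$. The number of sections does not grow with $m$, and this is what makes the next proof work.

\begin{lemma}\label{lemma:count}
Let $\ov D\le\ov D'$ be divisors on $X$ and let $\ov S$ be a positive rational multiple of a standard divisor. Then $\Delta_{\ov S}(\ov D)\le\Delta_{\ov S}(\ov D')$.
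\end{lemma}

\begin{proof}
By homogeneity we may assume that $\ov D,\ov D'$ are integral and that $\ov S$ is standard, with sections $s_0,\dots,s_r$. Fix $n\ge1$. For an integral divisor $\ov L$, let $P_n(\ov L)\subset k(X)[T]$ be the set of polynomials of degree less than $n$ whose coefficients are small sections of $\ov L$. Its dimension, respectively the logarithm of its cardinality, is $n\,\hh(\ov L)$.

For $q=\sum_i q_iT^i$, put $\ord_Zq=\min_i\ord_Zq_i$ at a prime divisor $Z$ of $X$, and $|q|_x=\max_i|q_i(x)|$ at a general point $x\in X(\CC)$. Since $X$ is normal and the metrics are continuous, a polynomial $q$ of degree less than $n$ lies in $P_n(\ov L)$ if and only if
\[
\ord_Zq\ge-\ord_ZL\ \text{ for all }Z,\qquad |q|_x\le e^{g_L(x)}\ \text{ for general }x .
\]
For $m\ge1$ let $s=\sum_i s_i^mT^i$. As $\ov S$ is standard, we have $\ord_Zs=-m\ord_ZS$ and $|s|_x=e^{mg_S(x)}$. For $\deg q<n$ we also have
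\[
\ord_Z(sq)=\ord_Zs+\ord_Zq,\qquad e^{-c}|s|_x|q|_x\le|sq|_x\le e^{c}|s|_x|q|_x ,
\]
where $c\ge0$ depends only on $r$ and $n$. The equality is Gauss's lemma. The inequalities hold because the norm of a product is continuous and non-zero on the compact set of pairs of complex polynomials of norm one and of degrees at most $r$ and $n-1$. Hence, for $\deg q<n$ and every integral $\ov L$,
\begin{align}
q\in P_n(\ov L)&\ \Longrightarrow\ sq\in P_{n+r}\bigl((\ov L+m\ov S)(c)\bigr),\label{eq:mult}\\
sq\in P_{n+r}(\ov L+m\ov S)&\ \Longrightarrow\ q\in P_n\bigl(\ov L(c)\bigr).\label{eq:div}
\end{align}

Put $b=c+\log2$. By \eqref{eq:mult} and $\ov D\le\ov D'$, there is a map
\[
P_{n+r}(m\ov D+m\ov S)\times P_n(m\ov D')\longrightarrow P_{n+r}\bigl((m\ov D'+m\ov S)(b)\bigr),\qquad(p,q)\longmapsto p+sq .
\]
If $(p,q)$ and $(\tilde p,\tilde q)$ have the same image, then
\[
s(q-\tilde q)=\tilde p-p\in P_{n+r}\bigl((m\ov D+m\ov S)(\log2)\bigr),
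\]
so $q-\tilde q\in P_n((m\ov D)(b))$ by \eqref{eq:div}. Within a fibre $q$ determines $p$, so every fibre injects into $P_n((m\ov D)(b))$. Counting elements if $k=\Z$, and using rank and nullity if $k$ is a field, we find
\[
(n+r)\,\hh(m\ov D+m\ov S)+n\,\hh(m\ov D')\le(n+r)\,\hh\bigl((m\ov D'+m\ov S)(b)\bigr)+n\,\hh\bigl((m\ov D)(b)\bigr).
\]
The constant $b$ does not depend on $m$. Given $\epsilon>0$, we may therefore replace it by $m\epsilon$ for large $m$. Multiply by $d!/m^d$, let $m\to\infty$, and then let $\epsilon\to0$. By (V1),
\[
(n+r)\,\vol(\ov D+\ov S)+n\,\vol(\ov D')\le(n+r)\,\vol(\ov D'+\ov S)+n\,\vol(\ov D).
\]
Dividing by $n$ and letting $n\to\infty$ gives the claim.
\end{proof}

Next we recall why standard divisors approximate ample ones. This is a known consequence of Zhang's theorems, and we include the short deduction.

\begin{lemma}\label{lemma:approx}
Let $\ov H$ be an ample divisor on $X$ and let $\epsilon>0$. Then there is a positive rational multiple $\ov S$ of a standard divisor such that $\ov H\le\ov S\le\ov H(\epsilon)$.
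\end{lemma}

\begin{proof}
Over a field take $\ov S=\ov H$. Over $\Z$ we may assume that $\ov H$ is integral. The rank $\rho$ of $H^0(X,nH)$ grows polynomially in $n$. So we can choose $n$ such that $nH$ is globally generated, (Z1) holds, (Z2) holds with $\delta=\epsilon/2$, and $5\rho\le e^{\epsilon n/2}$.

Given $x\in X(\CC)$, scale the section $u$ of (Z2) so that $\|u(x)\|=4\rho$. Since the metric is invariant under conjugation, the real and imaginary parts of $u$ in $H^0(X,nH)\otimes\R$ have sup-norm at most $4\rho e^{\epsilon n/2}$. One of them has norm at least $2\rho$ at $x$. Round its coordinates in the basis of (Z1) to integers. This changes it by at most $\rho$ in sup-norm, and gives $s\in H^0(X,nH)$ with
\[
\|s(x)\|\ge1,\qquad\|s\|_{\sup}\le e^{\epsilon n}.
\]

Let $s_0,\dots,s_r$ be all the non-zero elements of $H^0(X,nH)$ of sup-norm at most $e^{\epsilon n}$. They include a basis, so they generate $\mathcal O(nH)$. By the above, $1\le\max_i\|s_i\|\le e^{\epsilon n}$ on $X(\CC)$. Hence $\ov S=\frac1n(nH,\log\max_i|s_i|)$ has the required property.
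\end{proof}

Theorem B now follows by continuity.

\begin{theorem}\label{theorem:monotone}
Let $\ov D,\ov E,\ov F$ be adelic divisors, with $\ov E$ nef and with $\ov F$ effective, big or nef. Then $\Delta_{\ov E}(\ov D)\le\Delta_{\ov E}(\ov D+\ov F)$.
\end{theorem}

\begin{proof}
Every limit below is justified by (V1). Suppose first that the three divisors live on a projective model, on which $\ov E$ is nef and $\ov F$ is effective. Let $\ov H$ be ample on this model. Lemma \ref{lemma:approx} gives $\ov S$ with $\ov E+\epsilon\ov H\le\ov S\le\ov E+\epsilon\cdot\ov H(1)$. By Lemma \ref{lemma:count} and the monotonicity of the volume,
\[
\Delta_{\ov E+\epsilon\ov H}(\ov D)\le\Delta_{\ov S}(\ov D)\le\Delta_{\ov S}(\ov D+\ov F)\le\Delta_{\ov E+\epsilon\cdot\ov H(1)}(\ov D+\ov F).
\]
Letting $\epsilon\to0$ settles this case.

Limits in the boundary topology of a common quasi-projective model give the inequality for arbitrary $\ov D$, strongly nef $\ov E$ and effective $\ov F$. For nef $\ov E$, apply it to $\ov E+\frac1a\ov M$ as in the definition of nefness and let $a\to\infty$.

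A big $\ov F$ is $\Q$-linearly equivalent to an effective divisor, because one of its multiples has a non-zero small section. So the inequality holds for big $\ov F$. Finally, let $\ov F$ be nef and let $\ov H$ be an ample model divisor. By (V2) we have $\vol(\ov F+\epsilon\ov H)\ge\epsilon^d\,\ov H^d>0$. Apply the big case to $\ov F+\epsilon\ov H$ and let $\epsilon\to0$.
\end{proof}

\section{Differentiability}
In this section we trap the positive intersection product between two increments and deduce Theorem A. We begin with the definition from \cite[Section 3]{Bis}.

\begin{definition}\label{def:positive}
A model divisor is \emph{free} if some positive multiple of it is generated by small sections and, when $k=\Z$, its metric is semipositive. An \emph{admissible approximation} of a big adelic divisor $\ov D$ is a free model divisor $\ov A\le\ov D$ on a birational modification. For $\ov E$ nef, put
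\[
\langle\ov D^{d-1}\rangle\cdot\ov E:=\sup_{\ov A}\ \ov A^{d-1}\cdot\ov E ,
\]
where $\ov A$ runs over the admissible approximations. For $\ov E=\ov E_1-\ov E_2$ with $\ov E_1,\ov E_2$ nef, put
\[
\langle\ov D^{d-1}\rangle\cdot\ov E:=\langle\ov D^{d-1}\rangle\cdot\ov E_1-\langle\ov D^{d-1}\rangle\cdot\ov E_2 .
\]
\end{definition}

\begin{remark}
Free divisors are nef, and ample divisors are free (by (Z1) when $k=\Z$). So the divisors in (V3) are admissible. Under positive rational scaling, the supremum is visibly homogeneous of degree $d-1$ in $\ov D$ and of degree one in $\ov E$. We do not assume that it is finite, or that the last definition is independent of the decomposition. These two facts come out of Lemma \ref{lemma:sandwich} and Theorem \ref{theorem:main} respectively.
\end{remark}

\begin{lemma}\label{lemma:sandwich}
If $\ov D$ is big and $\ov E$ is nef, then
\[
\Delta_{\ov E}(\ov D-\ov E)\ \le\ d\cdot\langle\ov D^{d-1}\rangle\cdot\ov E\ \le\ \Delta_{\ov E}(\ov D).
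\]
\end{lemma}

\begin{proof}
Let $\ov A$ be an admissible approximation of $\ov D$, and work on the modification where it lives. As $\ov D-\ov A$ is effective, (V2) and Theorem \ref{theorem:monotone} give
\[
d\,\ov A^{d-1}\cdot\ov E\le(\ov A+\ov E)^d-\ov A^d=\Delta_{\ov E}(\ov A)\le\Delta_{\ov E}(\ov D).
\]
Taking the supremum over $\ov A$ proves the second inequality.

For the first, apply Theorem \ref{theorem:monotone} with the nef divisors $\ov F=\frac jn\ov E$:
\[
\vol(\ov A)-\vol(\ov A-\ov E)=\sum_{j=1}^n\Delta_{\ov E/n}\bigl(\ov A-\tfrac jn\ov E\bigr)\le n\,\Delta_{\ov E/n}(\ov A)=n\Bigl(\bigl(\ov A+\tfrac1n\ov E\bigr)^d-\ov A^d\Bigr).
\]
Letting $n\to\infty$, we get
\begin{equation}\label{eq:siu}
\ov A^d\le\vol(\ov A-\ov E)+d\,\ov A^{d-1}\cdot\ov E .
\end{equation}
The right-hand side is at most $\vol(\ov D-\ov E)+d\cdot\langle\ov D^{d-1}\rangle\cdot\ov E$. By (V3), the left-hand side can be taken arbitrarily close to $\vol(\ov D)$.
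\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theorem:main}
Let $\ov D$ be a big adelic divisor on $U$ and let $\ov E=\ov E_1-\ov E_2$ with $\ov E_1,\ov E_2$ nef. Then
\[
\lim_{t\to0}\frac{\vol(\ov D+t\ov E)-\vol(\ov D)}{t}=d\cdot\bigl(\langle\ov D^{d-1}\rangle\cdot\ov E_1-\langle\ov D^{d-1}\rangle\cdot\ov E_2\bigr).
\]
In particular $\langle\ov D^{d-1}\rangle\cdot\ov E$ is well defined and linear in the integrable divisor $\ov E$, and Theorem A holds.
\end{theorem}

\begin{proof}
Put $a_i=d\cdot\langle\ov D^{d-1}\rangle\cdot\ov E_i$ for $i=1,2$, and fix $0<\epsilon<1$. For small $t>0$, the divisors $\epsilon\ov D-t\ov E_2$ and $\epsilon\ov D+t(\ov E_2-\ov E_i)$ are big by (V1). Taking each of them as $\ov F$ in Theorem \ref{theorem:monotone} gives
\[
\Delta_{t\ov E_i}\bigl((1-\epsilon)\ov D\bigr)\le\Delta_{t\ov E_i}(\ov D-t\ov E_2)\le\Delta_{t\ov E_i}\bigl((1+\epsilon)\ov D-t\ov E_i\bigr).
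\]
By Lemma \ref{lemma:sandwich}, the left-hand side is at least $(1-\epsilon)^{d-1}ta_i$ and the right-hand side is at most $(1+\epsilon)^{d-1}ta_i$. Since $\epsilon$ was arbitrary, $\Delta_{t\ov E_i}(\ov D-t\ov E_2)=ta_i+o(t)$ as $t\to0^+$. Therefore
\[
\vol(\ov D+t\ov E)-\vol(\ov D)=\Delta_{t\ov E_1}(\ov D-t\ov E_2)-\Delta_{t\ov E_2}(\ov D-t\ov E_2)=t(a_1-a_2)+o(t).
\]
Exchanging $\ov E_1$ and $\ov E_2$ gives the same expansion for $t\to0^-$, and the formula follows.

The limit depends only on $\ov E$, so $a_1-a_2$ is independent of the decomposition. Comparing the decompositions $\ov E_1-0=(\ov E_1+\ov E_2)-\ov E_2$ shows that the product is additive on nef divisors. Hence it is linear on integrable ones.
\end{proof}

\section{Relation to other proofs}
The closest earlier argument is that of Biswas \cite[Section 3]{Bis}, which adapts \cite{BFJ}. It proves continuity of positive intersection products, and it dominates two admissible approximations by a third using \cite[Proposition 3.1]{Che}. From these it builds one sequence that computes the volume and several positive products at once. It then expands Siu's inequality to second order, with constants uniform along that sequence and under small changes of the base point. In the projective arithmetic case, Chen \cite{Che} shortens the last step by means of the log-concavity of the volume, but still needs Siu's inequality and the domination of approximations.

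Here Theorem B compares each approximation directly with $\ov D$, so two approximations are never compared with each other. The bounds of Lemma \ref{lemma:sandwich} have no error term, so there are no constants to control. Siu's inequality is a by-product: it is \eqref{eq:siu}, whose proof applies to any nef $\ov A$.

The facts (V1)--(V3) are all used in \cite{Bis}, and so is (Z1), in the form that ample divisors are free. The only further input is (Z2), a statement of complex geometry which is already a step in the proof of (Z1). We do not claim that the published proofs of the quoted facts avoid Siu's inequality. However, the estimate needed to pass to limits in the boundary topology already follows from the model case of Theorem \ref{theorem:monotone}. Indeed, if $\ov W,\ov H$ are nef model divisors and $\ov L,\ov L'\le\ov W$ are model divisors with $-\epsilon\ov H\le\ov L-\ov L'\le\epsilon\ov H$, then that case gives
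\[
|\vol(\ov L)-\vol(\ov L')|\le(\ov W+\epsilon\ov H)^d-\ov W^d .
\]

\begin{remark}
Several of the devices above are borrowed. On a projective variety over an infinite field, Theorem B can be seen by restricting sections to a general very ample divisor. This is close in spirit to the use of restricted volumes in \cite{LM}. Replacing a general linear combination of sections by a polynomial is Kronecker's method of indeterminates, and the Archimedean form of Gauss's lemma is a weak version of Gelfond's inequality. Approximation arguments like Lemma \ref{lemma:approx} appear in \cite{Cha,QY,Sza}. Squeezing a perturbation of $\ov D$ between $(1-\epsilon)\ov D$ and $(1+\epsilon)\ov D$ is the way continuity of positive products is proved in \cite{BFJ,Bis}; see also \cite[Section 2]{CT}. What we believe to be new is the direct count in Lemma \ref{lemma:count} over $\Z$, and its use in place of both Siu's inequality and the domination of approximations.
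\end{remark}

\end{document}
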